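\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\m}{\mathfrak{m}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{\textbf{On bi-Lipschitz equisingularity in families of parametrized surfaces}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study when an unfolding of a finitely determined map germ from $(\C^2,0)$ to $(\C^3,0)$ is bi-Lipschitz equisingular. For germs of corank one, we introduce the skew branches of the double point curve and extract from them continuous bi-Lipschitz invariants. It follows that bi-Lipschitz equisingularity cannot be characterized by constructible invariants, nor by the Lipschitz geometry of the image and of the double point curves. In multiplicity two, we show that topological triviality suffices when there is no skew branch. For quasihomogeneous families of corank one, we give a necessary and sufficient condition for all weights and multiplicities.
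\end{abstract}

\section{Introduction}

Two map germs $f,g:(\C^2,0)\to(\C^3,0)$ are bi-Lipschitz equivalent if $g\circ\Phi=\Psi\circ f$ for some germs of bi-Lipschitz homeomorphisms $\Phi$ of $(\C^2,0)$ and $\Psi$ of $(\C^3,0)$. An unfolding $F=(f_t,t)$ is bi-Lipschitz equisingular if bi-Lipschitz changes of coordinates over the parameter make it constant.

Suppose that $f=f_0$ is finitely determined. In 1993, Gaffney characterized the Whitney equisingularity of $F$ by the constancy of finitely many numerical invariants \cite{Ga}. Topological triviality is governed by a single one, the Milnor number of the double point curve $D(f_t)$ (see \cite{CHR,BP}), and the two notions are different \cite{RS}. In the Lipschitz category, Silva and Silva J\'unior \cite{SS} recently showed that Whitney equisingularity is not enough, even in corank one. They note that if $F$ is bi-Lipschitz equisingular, then so are the families of double point curves $D^2(F)$ and $F(D(F))$, and they propose a conjectural criterion. For analytic sets the Lipschitz type is generically constant in a family \cite{Mos}, so one could hope for a theorem like Gaffney's. This leads to our first question.

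\begin{flushleft}
\textbf{Question 1:} \textit{Is the bi-Lipschitz equisingularity of $F$ detected by its double point curves, or by the constancy of numerical invariants?}
\end{flushleft}

The answer is negative, already for images of multiplicity two. We call a branch of $D(f)$ \emph{skew} if it is tangent to the kernel of $df_0$ while its image is tangent to the image of $df_0$. The leading coefficients of the skew branches give continuous invariants (Theorem \ref{thm:moduli}). With them we find an algebraic family which is Whitney equisingular, whose images and double point curves are bi-Lipschitz equisingular, and which is nowhere bi-Lipschitz equisingular as a family of maps (Theorem \ref{thm:nogo}). This excludes every criterion based on constructible invariants (Corollary \ref{cor:nogo}). It is then natural to ask whether skew branches are the only obstruction.

\begin{flushleft}
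\textbf{Question 2:} \textit{If $D(f)$ has no skew branch, is every topologically trivial unfolding of $f$ bi-Lipschitz equisingular?}
\end{flushleft}

We prove this in multiplicity two (Theorem \ref{thm:two}). It fails in multiplicity three, even when all the families of double point curves are bi-Lipschitz equisingular (Example \ref{ex:three}). In the last part of this work we determine the exact condition for quasihomogeneous germs.

\begin{flushleft}
\textbf{Question 3:} \textit{Which quasihomogeneous families of corank one are bi-Lipschitz equisingular?}
\end{flushleft}

Theorem \ref{thm:qh} gives a complete answer. It depends on the multiplicity $m$ and on the ratio $\kappa$ of the two weights. If $1<\kappa<m$, only the analytically trivial families are bi-Lipschitz equisingular. For the other weights the condition is empty when $m=2$, and it is the constancy of one integer when $m\geq3$.

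Bi-Lipschitz moduli were discovered for functions by Henry and Parusi\'nski \cite{HP}, and our invariants follow their idea of comparing leading coefficients along distinguished curves. Rigidity for quasihomogeneous functions with unequal weights is due to Fernandes and Ruas \cite{FR13}, and finite plane-to-plane germs are studied in \cite{Fe26}. The use of quasihomogeneous vector fields goes back to \cite{Da} and, for Lipschitz triviality, to \cite{FR04}. We do not obtain a criterion for arbitrary unfoldings. We do not treat corank two, and in corank one, outside the cases above, we only obtain a necessary condition.

Throughout the paper, $(x,y)$ and $(x,u,z)$ are coordinates in the source and in the target, and $\m$ is the maximal ideal of $\C\{x,y\}$. The letter $T$ denotes a small disc of parameters and also the $t$-axis. All metrics are outer metrics. We write $A\lesssim B$ if $A\le CB$ near the origin for some constant $C$, and $A\asymp B$ if $A\lesssim B\lesssim A$.

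\section{Preliminary Results}

\subsection{Germs of corank one}

A finite germ of corank one can be written $f=(x,p,q)$ with $p,q\in\m^2$. Its components generate an ideal $\langle x,y^m\rangle$ with $m\geq2$. We call $m$ the \emph{multiplicity} of $f$; when $f$ is generically one-to-one, it is the multiplicity of the image. We have
\begin{equation}\label{eq:basic}
|f(x,y)|\asymp|x|+|y|^m,\qquad |f(x,y)-f(x,0)|\lesssim|xy|+|y|^m.
\end{equation}
The minimum of $|f|$ on the sphere of radius $r$ is therefore of order $r^m$, so $m$ is a bi-Lipschitz invariant.

\begin{definition}
(a) The curve $D^2(f)\subset(\C^3,0)$, with coordinates $(x,y,y')$, is defined by the divided differences
\[
\frac{p(x,y)-p(x,y')}{y-y'}\qquad\text{and}\qquad\frac{q(x,y)-q(x,y')}{y-y'}.
\]
Its image in the source, with the Fitting structure, is the \emph{double point curve} $D(f)$.

(b) An \emph{unfolding} of $f$ is a holomorphic germ $F=(f_t,t)$ with $f_0=f$ and $f_t(0)=0$. It defines four families of double point curves: $D(F)$, $D^2(F)$, $F(D(F))$, and the quotient $D^2(F)/S_2$ by the exchange of $y$ and $y'$.
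\end{definition}

The germ $f$ is finitely determined if and only if $D(f)$ is reduced \cite{MM}. In that case, outside the origin, $f$ is an immersion whose only multiple points are transverse double points. A topological equivalence between two such germs matches the branches of their double point curves.

\begin{example}\label{ex:main}
For $t\neq0,1$, consider
\[
f_t(x,y)=\bigl(x,\ y^2,\ y(y^4-x^3)(y^4-tx^3)\bigr).
\]
The curve $D(f_t)$ is defined by $(y^4-x^3)(y^4-tx^3)$. It is reduced and has two branches, so $f_t$ is finitely determined, of multiplicity two.
\end{example}

\subsection{Topological, Whitney and bi-Lipschitz equisingularity}

\begin{definition}
(a) The unfolding $F$ is \emph{topologically trivial} if $F\circ\Phi=\Psi\circ(f\times\mathrm{id})$ for germs of homeomorphisms $\Phi$ and $\Psi$ which preserve $t$ and fix $T$. It is \emph{bi-Lipschitz equisingular} (respectively, \emph{analytically trivial}) if $\Phi$ and $\Psi$ can be chosen bi-Lipschitz (respectively, biholomorphic).

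(b) A topologically trivial unfolding is \emph{Whitney equisingular} if the smooth parts of $D(F)$, of $F(D(F))$ and of the image of $F$ satisfy Whitney's conditions along $T$.

(c) A family of sets is \emph{bi-Lipschitz equisingular} if its total space is bi-Lipschitz homeomorphic, over $T$, to a product.
\end{definition}

\begin{theorem}[\cite{CHR,BP}]\label{thm:top}
An unfolding of a finitely determined germ is topologically trivial if and only if the Milnor number $\mu(D(f_t),0)$ is constant.
\end{theorem}

All our vector fields are complex valued, have $t$-component $1$, and are equal to $\partial_t$ along $T$. We will use freely McShane's theorem that a Lipschitz function on a subset of $\C^N$ has a Lipschitz extension.

\begin{lemma}\label{lem:flow}
Let $v$ be a continuous vector field on the source of $F$, locally Lipschitz outside $T$. Suppose that $dF(v)=w\circ F$, where $w$ is a Lipschitz vector field on the image of $F$. Then the family of images is trivialized by an ambient bi-Lipschitz homeomorphism. If $v$ is also Lipschitz, then $F$ is bi-Lipschitz equisingular.
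\end{lemma}

\begin{proof}
Extend $w$ to a Lipschitz field on the target. For each $t_0$, the time-one flow of $t_0w$ carries the fiber over $0$ to the fiber over $t_0$. By Gronwall's inequality, the resulting map and its inverse are Lipschitz, jointly in the point and in $t_0$. The same holds for $v$ when it is Lipschitz. Finally, $F$ sends integral curves of $t_0v$ to integral curves of $t_0w$, and the latter are unique.
\end{proof}

\begin{lemma}\label{lem:quot}
Let $\alpha,\beta,z$ be Lipschitz functions on a metric space. Suppose that $|\alpha|\le C|\beta|$, and that $|z|\le C|\beta|$ wherever $\alpha\neq0$. Then $z\alpha/\beta$, taken to be $0$ where $\alpha=0$, is Lipschitz.
\end{lemma}

\begin{proof}
Let $\theta=\alpha/\beta$, with the same convention. It is bounded. Take two points, and mark the values at the second one with a prime. We may assume that $\alpha'\neq0$, so that $|z'|\le C|\beta'|$. The result follows from
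\[
z\theta-z'\theta'=\theta(z-z')+z'(\theta-\theta'),\qquad \beta'(\theta-\theta')=\theta(\beta'-\beta)+\alpha-\alpha'.\qedhere
\]
\end{proof}

\subsection{Families of plane curves}

\begin{definition}
A hypersurface $\mathcal C\subset\C^2\times T$, with coordinates $(s,\sigma,t)$, is \emph{regular over $s$} if it is a finite union of graphs $\sigma=\sigma_i(s,t)$ with the following properties. The $\sigma_i$ are holomorphic in $(s^{1/N},t)$ for some $N$, they are $O(s)$, and for $i\neq j$ the difference $\sigma_i-\sigma_j$ is a power of $s^{1/N}$ times a unit.
\end{definition}

We recall two classical facts about a family of reduced plane curves with constant Milnor number along $T$ (see \cite{Za}). Every union of components of its total space is again such a family. Moreover, it is regular over $s$ when the line $s=0$ is not tangent to the special fiber. Part (a) of the next lemma is also classical \cite{PT}.

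\begin{lemma}\label{lem:regular}
Let $\mathcal C$ be regular over $s$, and set $g=\prod(\sigma-\sigma_i)$.

(a) The derivatives $\partial_t\sigma_i$ define a Lipschitz function on $\mathcal C$, which is $O(s)$.

(b) If $v$ is a Lipschitz vector field tangent to $\mathcal C\setminus T$, then $|v(g)|\lesssim|g|$.
\end{lemma}

\begin{proof}
(a) The functions $\sigma_i$ and $\partial_t\sigma_i$ are $O(s)$ and have bounded first derivatives in $s$ and $t$. Moreover, $|\partial_t(\sigma_i-\sigma_j)|\lesssim|\sigma_i-\sigma_j|$. Given two points at distance $d$, move the first one along its sheet until it has the same $(s,t)$ as the second. This changes $\sigma$ and $\partial_t\sigma$ by $O(d)$. It remains to apply the inequality between sheets.

(b) The function $v(\sigma-\sigma_i)$ vanishes at $\sigma=\sigma_i$. It is uniformly Lipschitz in $\sigma$, because $\partial_s\sigma_i$ is bounded. Hence $|v(\sigma-\sigma_i)|\lesssim|\sigma-\sigma_i|$, and we sum over $i$.
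\end{proof}

Finally, two plane curve germs which are bi-Lipschitz homeomorphic have the same embedded topological type (see \cite{PT,Fe03} and \cite[Th.~1.1]{NP}).

\section{The existence of continuous invariants}

This section introduces the invariants behind our answer to Question 1.

\begin{definition}
Let $f=(x,p,q)$ be finitely determined of corank one. A branch $\Gamma$ of $D(f)$ is \emph{skew} if $\Gamma$ is tangent to $\ker df_0$ and $f(\Gamma)$ is tangent to $\operatorname{im}df_0$.
\end{definition}

The first condition says that $x=o(y)$ on $\Gamma$, and the second that $(p,q)=o(x)$. When $x=o(y)$, the pair $(p,q)$ differs by $O(xy)$ from its value at $(0,y)$, whose norm is of order $|y|^m$. So $\Gamma$ is skew if and only if, along $\Gamma$,
\[
|x|=c_\Gamma\,|y|^{\kappa_\Gamma}(1+o(1)),\qquad\text{with } c_\Gamma>0\ \text{ and }\ 1<\kappa_\Gamma<m.
\]
Rescaling $x$ and $y$ adds to $\log c_\Gamma$ an affine function of $\kappa_\Gamma$. We show that a bi-Lipschitz equivalence can do no more than this.

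\begin{theorem}\label{thm:moduli}
Let $f$ and $g$ be finitely determined germs of corank one with $g\circ\Phi=\Psi\circ f$, where $\Phi$ and $\Psi$ are bi-Lipschitz. Then $\Phi$ induces a bijection $\Gamma\mapsto\Gamma'$ between their skew branches, with $\kappa_{\Gamma'}=\kappa_\Gamma$. There are real numbers $\alpha,\beta$ such that
\[
\log c_{\Gamma'}=\log c_\Gamma+\alpha-\beta\kappa_\Gamma\qquad\text{for every skew branch }\Gamma.
\]
In particular, the ratio $c_{\Gamma_1}/c_{\Gamma_2}$ of two skew branches with the same exponent is preserved.
\end{theorem}

\begin{proof}
The two germs have the same multiplicity $m$. Write $\Phi=(X,Y)$, and define Lipschitz functions $\phi(x)=X(x,0)$ and $\psi(y)=Y(0,y)$. The function $X$ is the first component of $\Psi\circ f$. Hence, by \eqref{eq:basic},
\begin{equation}\label{eq:split}
|X(x,y)-\phi(x)|\lesssim|xy|+|y|^m,\qquad |Y(x,y)-\psi(y)|\lesssim|x|.
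\end{equation}
We have $|x|\asymp|g(\Phi(x,0))|\asymp|\phi(x)|+|Y(x,0)|^m$ and $|Y(x,0)|\lesssim|x|$, so $|\phi(x)|\asymp|x|$. Likewise, $|\Phi(0,y)|\asymp|y|$ and $|X(0,y)|\lesssim|y|^m$ give $|\psi(y)|\asymp|y|$.

Let $\Gamma$ be skew, with $\kappa=\kappa_\Gamma$. Since $1<\kappa<m$, both errors in \eqref{eq:split} are negligible on $\Gamma$:
\[
X=\phi(x)(1+o(1)),\qquad Y=\psi(y)(1+o(1)).
\]
Thus $|X|\asymp|Y|^\kappa$, and the branch $\Gamma'=\Phi(\Gamma)$ is skew with exponent $\kappa$. Applying this to $\Phi^{-1}$ gives the bijection. Along $\Gamma$ we also obtain
\begin{equation}\label{eq:along}
\log\left|\frac{\phi(x)}{x}\right|=\kappa\log\left|\frac{\psi(y)}{y}\right|+\log\frac{c_{\Gamma'}}{c_\Gamma}+o(1).
\end{equation}

Parametrize $\Gamma$ by $y=\tau^e$, $x=\gamma\tau^k(1+o(1))$, where $k/e=\kappa$ and $|\gamma|=c_\Gamma$. As $\phi$ is Lipschitz and $|\phi(x)|\asymp|x|$, we may replace $x$ by $\gamma\tau^k$ in \eqref{eq:along}. For large $s$, consider the bounded continuous functions
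\[
U(s)=\max_{|y|=e^{-s}}\log\left|\frac{\psi(y)}{y}\right|,\qquad V(s)=\max_{|x|=e^{-s}}\log\left|\frac{\phi(x)}{x}\right|.
\]
When $\tau$ describes a circle, $\tau^e$ and $\gamma\tau^k$ describe full circles. Taking maxima in \eqref{eq:along} therefore gives
\begin{equation}\label{eq:UV}
V(\kappa s-\log c_\Gamma)=\kappa\,U(s)+\log\frac{c_{\Gamma'}}{c_\Gamma}+o(1)\qquad(s\to+\infty).
\end{equation}

For a bounded function $H$, put
\[
\mathcal M_R(H)=\frac1{\log R}\int_{s_0}^RH(s)\,\frac{ds}{s},
\]
where $s_0$ is large and fixed. Choose a sequence $R\to\infty$ along which $\mathcal M_R(V)\to\alpha$ and $\mathcal M_R(U)\to\beta$. This choice does not depend on $\Gamma$. An increasing affine change of the variable of $H$ modifies the integral by a quantity bounded independently of $R$. Also, $\mathcal M_R(H)\to0$ if $H(s)\to0$. Averaging \eqref{eq:UV}, we get $\alpha=\kappa\beta+\log(c_{\Gamma'}/c_\Gamma)$.
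\end{proof}

\begin{example}\label{ex:main2}
In Example \ref{ex:main}, both branches of $D(f_t)$ are skew with exponent $4/3$. Their coefficients are $1$ and $|t|^{-1/3}$. So if $f_t$ and $f_{t'}$ are bi-Lipschitz equivalent, then $|t'|=|t|^{\pm1}$.
\end{example}

\section{The problem in multiplicity two}

We now answer Question 2 for $m=2$. No quasihomogeneity is assumed.

\begin{theorem}\label{thm:two}
Let $f$ be finitely determined, of corank one and multiplicity two, and suppose that $D(f)$ has no skew branch. Then an unfolding $F$ of $f$ is bi-Lipschitz equisingular if and only if $\mu(D(f_t),0)$ is constant.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:top}, the condition is necessary, and we may assume that $F$ is topologically trivial. Since $f$ is not injective, no $f_t$ is an immersion at the origin. By the Morse lemma with parameters, holomorphic changes of coordinates which preserve $t$ and $T$ put $F$ in Mond's form \cite{Mo}:
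\[
F=\bigl(x,\ y^2,\ y\,h(x,y^2,t),\ t\bigr),\qquad D(F)=\{h(x,y^2,t)=0\}.
\]
We write $u=y^2$ and $z=yh$.

\smallskip
\noindent\textit{The two parts of $D(F)$.} Let $\mathcal D_2$ be the union of the components of $D(F)$ whose special fiber is tangent to the $y$-axis, and let $\mathcal D_1$ be the union of the others. Both are invariant under $y\mapsto-y$.

The family $\mathcal D_1$ is regular over $x$, with sheets $y=y_i(x,t)$. Since $D(f)$ is reduced, $-y_i$ is a sheet different from $y_i$. It follows that $|\partial_ty_i|\lesssim|y_i|$.

The family $\mathcal D_2$ is regular over $y$, with sheets $x=x_j(y,t)$. As there is no skew branch, $x_j(y,0)=O(y^2)$. By regularity, the differences $x_j-x_k$ are $O(y^2)$ for all $t$. The sum of the $x_j$ is holomorphic, even in $y$ and zero for $y=0$, so it is $O(y^2)$ as well. Hence every $x_j$ is $O(y^2)$, and the image of $\mathcal D_2$ in the $(x,u,t)$-space is regular over $u$. We record that
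\begin{equation}\label{eq:cones}
|y|\lesssim|x|\ \text{ on }\mathcal D_1,\qquad |x|\lesssim|y|^2\ \text{ on }\mathcal D_2.
\end{equation}

\smallskip
\noindent\textit{The field in the source.} In the $(x,u,t)$-space, set $A=\partial_tx_j$ on the image of $\mathcal D_2$ and $A=0$ on the image of $\mathcal D_1$. By Lemma \ref{lem:regular}(a) and \eqref{eq:cones}, this function is Lipschitz. Extend it to a Lipschitz function $A(x,u,t)$.

In the source, let $\mathcal S=\{|y|\le|h|\}$. Set $B=\partial_ty_i$ on $\mathcal D_1$ and $B=0$ on $\mathcal D_2\cup\mathcal S$. If $M\in\mathcal D_1$ and $M'\in\mathcal S$, then
\[
|y(M')|\le|h(M')-h(M)|\lesssim|M-M'|,
\]
and so $|B(M)|\lesssim|y(M)|\lesssim|M-M'|$. Together with Lemma \ref{lem:regular}(a) and \eqref{eq:cones}, this shows that $B$ is Lipschitz. Extend it, and replace the extension by its odd part in $y$. This keeps the prescribed values and gives $|B|\lesssim|y|$. The field
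\[
v=\partial_t+A(x,y^2,t)\,\partial_x+B\,\partial_y
\]
is Lipschitz and tangent to $\mathcal D_1$ and $\mathcal D_2$. By Lemma \ref{lem:regular}(b), $|v(h)|\lesssim|h|$.

\smallskip
\noindent\textit{The field in the target.} The function $E=v(u)=2yB$ is even in $y$, so it is a function of $(x,u,t)$, and $|E|\lesssim|u|$. Given two values $u$ and $u'$, choose square roots with $|y-y'|\le|y+y'|$. Then $\max(|y|,|y'|)\,|y-y'|\le|u-u'|$. Hence
\[
|yB-y'B'|\le|y|\,|B-B'|+|B'|\,|y-y'|\lesssim|x-x'|+|u-u'|+|t-t'|,
\]
so $E$ is Lipschitz in $(x,u,t)$. The same is then true of $v(h)=\partial_th+A\,\partial_xh+E\,\partial_uh$. Finally,
\[
v(z)=y\,v(h)+Bh=z\,\frac{v(h)}{h}+z\,\frac{E}{2u}.
\]
We have $|z|\lesssim|h|$ everywhere. Where $E\neq0$ we are outside $\mathcal S$, so $|z|\le|u|$ there. By Lemma \ref{lem:quot}, both terms are Lipschitz functions on the image of $F$. We conclude by Lemma \ref{lem:flow}.
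\end{proof}

\begin{example}
The germs $\bigl(x,\,y^2,\,y(y^2-x^2)(y^2-tx^2)\bigr)$, $t\neq0,1$, form a bi-Lipschitz equisingular family near each value of $t$. Their double point curves consist of four lines with varying cross-ratio. So analytic moduli of $D(f)$ are not an obstruction by themselves.
\end{example}

\section{Families of quasihomogeneous germs}

Give $x$ and $y$ coprime positive weights $a$ and $b$, and put $\kappa=a/b$. A \emph{quasihomogeneous unfolding} is an unfolding $F=(x,p_t,q_t,t)$ of a finitely determined germ, where $p_t,q_t\in\m^2$ are quasihomogeneous with degrees independent of $t$.

After exchanging $p$ and $q$ and dividing by a unit, $p_t$ is monic of degree $m$ in $y$. Then $D(f_t)$ is defined by the resultant $\lambda_t(x,y)$ of the two divided differences with respect to $y'$. This polynomial is quasihomogeneous of fixed degree, and it is reduced for small $t$. So $F$ is topologically trivial. By homogeneity, $f_t$ is an immersion with only transverse double points on the whole of $\C^2\setminus\{0\}$.

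The restriction of $f$ to the $y$-axis is at most two-to-one. When $m\geq3$, this forces $q(0,y)$ to be a nonzero multiple of $y^n$ with $\gcd(m,n)\le2$. So in that case we can assume
\begin{equation}\tag{H}
p_t(0,y)=y^m,\qquad q_t(0,y)=y^n,\qquad m<n.
\end{equation}
Condition (H) has the following consequences, also when $m=2$.
\begin{itemize}
\item The polynomial $\lambda_t$ has degree $(m-1)(n-1)b$.
\item The line $x=0$ is a branch of $D(f_t)$ exactly when $\gcd(m,n)=2$, independently of $t$. Hence $\lambda_t(1,y)$ has constant degree in $y$.
\item If $\kappa\geq m$, then $p_t=y^m$.
\item We have $nb>a$. Otherwise $f=(x,y^m,y^n)$, which is not an immersion along $y=0$. So $z$ has the largest of the target weights $a,mb,nb$.
\end{itemize}

\subsection{The criterion}

\begin{definition}
Let $f=(x,p,q)$ satisfy (H), and put $P(y)=p(1,y)$. The set of \emph{special values} of $f$ is
\[
S(f)=\{P(y)\ :\ P'(y)=0\ \text{ or }\ (1,y)\in D(f)\}.
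\]
We denote its cardinality by $\nu(f)$.
\end{definition}

\begin{theorem}\label{thm:qh}
Let $F$ be a quasihomogeneous unfolding of multiplicity $m$.

(a) If $1<\kappa<m$, then $F$ is bi-Lipschitz equisingular if and only if it is analytically trivial.

(b) If $\kappa\notin(1,m)$ and $m=2$, then $F$ is bi-Lipschitz equisingular.

(c) If $\kappa\notin(1,m)$ and $m\geq3$, then $F$ is bi-Lipschitz equisingular if and only if $\nu(f_t)$ is constant.

In all cases, $F$ is bi-Lipschitz equisingular as soon as all the $f_t$ are bi-Lipschitz equivalent.
\end{theorem}

When $\kappa\notin(1,m)$ there is no skew branch, so (b) follows from Theorem \ref{thm:two}. The other statements follow from the next three propositions.

\begin{proposition}
If $1<\kappa<m$ and all the $f_t$ are bi-Lipschitz equivalent, then $F$ is analytically trivial.
\end{proposition}

\begin{proof}
Since $a\geq2$ and $\lambda_0$ is reduced, we have, up to a unit in $t$,
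\[
\lambda_t=x^{\epsilon}y^{\epsilon'}\prod_i\bigl(x^b-\beta_i(t)\,y^a\bigr),
\]
where the $\beta_i$ are holomorphic and take distinct values. The skew branches are the factors with $\beta_i(t)\neq0$, and their coefficients are $|\beta_i(t)|^{1/b}$.

By Theorem \ref{thm:moduli}, the number of skew branches is constant. So each $\beta_i$ is either identically zero or nowhere zero. For two of the nonzero ones, the same theorem shows that $|\beta_i/\beta_j|$ takes finitely many values. Being holomorphic, $\beta_i/\beta_j$ is then constant. After multiplying $x$ by a unit in $t$, in the source and in the target, we may therefore assume that $D(f_t)=D$ does not depend on $t$.

For $M\in D\setminus\{0\}$, let $\iota_t(M)$ be the other point with the same image under $f_t$. It depends continuously on $t$, because the double points are transverse. It lies on $D$ and has the same first coordinate as $M$. If that coordinate is nonzero, this leaves finitely many possibilities. If $M=(0,y)$, then $\iota_t(M)=(0,\zeta y)$ with $\zeta^m=1$. In both cases, $\iota_t(M)$ is constant.

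Thus each component of $F$ takes equal values at points identified by $f\times\mathrm{id}$. Let $W$ be the image of $f$. Outside $T$, the hypersurface $W\times T$ has normal crossings, so these components descend to holomorphic functions there. They extend across $T$, since $W\times T$ is Cohen--Macaulay and $T$ has codimension two in it. Hence $f_t=\psi_t\circ f$ for a holomorphic family of germs $\psi_t:(\C^3,0)\to(\C^3,0)$. The components of $\psi_0-\mathrm{id}$ vanish on the singular hypersurface $W$, so they have order at least two. Therefore $\psi_t$ is invertible.
\end{proof}

\begin{proposition}\label{prop:fields}
Suppose that (H) holds and that $\nu(f_t)$ is constant. Then there are vector fields $v$ and $w$ as in Lemma \ref{lem:flow}, with $v$ tangent to $D(F)\setminus T$. If $\kappa\notin(1,m)$, then $v$ is Lipschitz.
\end{proposition}

\begin{proof}
Let $G=(x,p_t,t)$, and let $\Sigma$ be the image under $G$ of $D(F)\cup\{\partial_yp=0\}$. The slice of $\Sigma_t$ at $x=1$ is $S(f_t)$. This is the set of roots of a monic polynomial with holomorphic coefficients. As its cardinality is constant, it consists of holomorphic functions $s_j(t)$ with pairwise distinct values.

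\smallskip
\noindent\textit{The field $v$ when $\kappa<m$.} Choose a smooth function $\eta(s,t)$, with compact support in $s$, equal to $\dot s_j(t)$ near $s=s_j(t)$. By averaging, we can make it equivariant under the $a$-th roots of unity, which act by $s\mapsto\zeta^{mb}s$. Then
\[
E(x,u,t)=x^{m/\kappa}\,\eta\bigl(u/x^{m/\kappa},t\bigr),
\]
extended by zero along $x=0$, is well defined, smooth outside $T$, and quasihomogeneous of degree $mb$. The field $\partial_t+E\partial_u$ is holomorphic near $\Sigma\setminus T$ and tangent to it. Its lift by $G$ is
\[
v=\partial_t+B\,\partial_y,\qquad B=\frac{E\circ G-\partial_tp}{\partial_yp}.
\]
We claim that $B$ is smooth outside $T$. Only the critical points of $P_t$ need attention. Near such a point, $P_t$ is a connected covering of a disc, branched only over one value $s_j(t)$. It is therefore totally ramified, and $P_t-s_j(t)$ is $(y-c(t))^e$ times a unit. Then $\dot s_j-\partial_tP_t$ is divisible by $P_t'$, which proves the claim. The function $B$ has degree $b$.

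\smallskip
\noindent\textit{The field $v$ when $\kappa\geq m$.} Now $p=y^m$, and $u=0$ is a branch of every $\Sigma_t$. The other branches move holomorphically and remain distinct. Apply the same construction to the slice $u=1$. It gives a field $\partial_t+A(x,u,t)\,\partial_x$, smooth outside $T$, which is holomorphic near $\Sigma\setminus T$ and tangent to it. The function $A$ has degree $a$. The lift is $v=\partial_t+A(x,y^m,t)\,\partial_x$.

\smallskip
\noindent\textit{The last component.} In both cases the flow of $v$ preserves $G^{-1}(\Sigma)\setminus T$, and hence its components. So $v$ is tangent to $D(F)\setminus T$. The function $v(q)$ is smooth outside $T$ and has degree $nb$.

Let $M\neq M'$ have the same image under $F$. The vectors $dF(v_M)$ and $dF(v_{M'})$ are tangent to the smooth surface $F(D(F))\setminus T$, and they have the same $(x,u,t)$-components. This surface is not tangent to $\partial_z$, since the tangent lines to its fibers are spanned by the Euler field and $(x,u)\neq0$ on it. So $v(q)(M)=v(q)(M')$.

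Outside $T$, the map $F$ is an immersion with transverse double points. Therefore $v(q)$ is locally the pull-back of a smooth function on the target. We patch these functions along a weighted sphere and extend by homogeneity under positive real scalars. This gives a function $K$ of degree $nb$, smooth outside $T$, with $K\circ F=v(q)$. We take
\[
w=\partial_t+E\partial_u+K\partial_z\quad(\kappa<m),\qquad w=\partial_t+A\partial_x+K\partial_z\quad(\kappa\geq m).
\]

\smallskip
\noindent\textit{The Lipschitz property.} Consider a quasihomogeneous function which is smooth outside $T$ and whose degree is at least the weight of each of its variables. Its first derivatives have nonnegative degrees, so they are bounded and the function is Lipschitz. This applies to $K$, to $E$ when $\kappa<m$, and to $A$ when $\kappa\geq m$. So $w$ is always Lipschitz, and $v$ is Lipschitz when $\kappa\geq m$. It also applies to $B$ when $\kappa\le1$.
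\end{proof}

\begin{proposition}
Suppose that (H) holds, that $\kappa\notin(1,m)$, and that all the $f_t$ are bi-Lipschitz equivalent. Then $\nu(f_t)$ is constant.
\end{proposition}

\begin{proof}
\textit{The case $\kappa\le1$.} Let $f$ and $\tilde f=(x,\tilde p,\tilde q)$ be two members of the family, with $\tilde f\circ\Phi=\Psi\circ f$. By symmetry, it is enough to prove that $\nu(f)\le\nu(\tilde f)$.

Put $\theta=1/\kappa\geq1$. For small $r>0$, write
\[
M_r(y)=(r,r^\theta y),\qquad \Phi(M_r(y))=(X_r(y),Y_r(y)).
\]
For bounded $y$ we have $f(M_r(y))=\bigl(r,\ r^{m\theta}P(y),\ O(r^{n\theta})\bigr)$. As in the proof of Theorem \ref{thm:moduli}, we get
\[
|X_r(y)|\asymp r,\qquad X_r(y)-X_r(y')=O(r^{m\theta}).
\]
The polynomial $\lambda$ is reduced and of degree greater than $a$, so there is $y_0$ with $(1,y_0)\in D(f)$. The point $\Phi(M_r(y_0))$ lies on $D(\tilde f)$ and off the line $x=0$. By homogeneity, $|Y_r(y_0)|\lesssim r^\theta$.

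Choose $\rho_r$ with $\rho_r^a=X_r(y_0)$, and set $\chi_r=Y_r/\rho_r^b$. These maps are uniformly Lipschitz and bounded at $y_0$. Along a sequence $r\to0$, they converge locally uniformly to a map $\chi:\C\to\C$. Since $X_r$ varies by $o(r^\theta)$, the map $\chi$ is bi-Lipschitz, and so it is a homeomorphism of $\C$. Moreover $X_r/\rho_r^a\to1$, whence
\[
\tilde p\bigl(\Phi(M_r(y))\bigr)=\rho_r^{mb}\bigl(\tilde P(\chi(y))+o(1)\bigr).
\]
If $P(y)=P(y')$, then $f(M_r(y))-f(M_r(y'))=o(r^{m\theta})$, and therefore $\tilde P(\chi(y))=\tilde P(\chi(y'))$. So $\tilde P\circ\chi=\omega\circ P$ for a continuous open map $\omega:\C\to\C$.

The map $\omega$ is injective. Otherwise, being open, it would identify two regular values of $P$, and some fiber of $\tilde P$ would have $2m$ points. Critical points are the points where a polynomial is not locally injective, so $\chi$ sends critical points of $P$ to critical points of $\tilde P$. Finally, if $(1,y)\in D(f)$, then $(X_r(y)/\rho_r^a,\chi_r(y))\in D(\tilde f)$, and in the limit $(1,\chi(y))\in D(\tilde f)$. Thus $\omega$ embeds $S(f)$ in $S(\tilde f)$.

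\smallskip
\noindent\textit{The case $\kappa\geq m$.} Here $p=y^m$, and $y=0$ is not a branch of $D(f_t)$. So $f_t(D(f_t))$ is the union of $N$ sheets
\[
x=\xi_i(t)\,u^{\kappa/m},\qquad z=\zeta_i(t)\,u^{n/m},\qquad 1\le\kappa/m<n/m,
\]
where the pairs $(\xi_i,\zeta_i)$ are holomorphic in $t$ and pairwise distinct. Two sheets have contact $k_{ij}(t)=\kappa/m$ if $\xi_i(t)\neq\xi_j(t)$, and $k_{ij}(t)=n/m$ otherwise.

As in \cite[Sec.~3]{GSS}, we use one plane projection which is generic for all the curves of the family. Here we can take $(x,u,z)\mapsto(x+z,u)$. It preserves all the contacts, so it is bi-Lipschitz on each curve. The projected curves are then bi-Lipschitz homeomorphic to one another, and they have the same Milnor number $\mu$. The order of their discriminant over the $u$-axis is
\[
\mu+N-1=\sum_{i\neq j}k_{ij}(t).
\]
Each term is upper semicontinuous, so each term is constant. Hence the number of distinct $\xi_i(t)$ is constant. The value $0$ is among them exactly when $x=0$ is a branch of $D(f_t)$, which does not depend on $t$. The nonzero $\xi_i(t)$ and the nonzero special values are the slices, at $u=1$ and at $x=1$, of the same orbits of $\C^*$. Their numbers are thus in a fixed ratio, and $\nu(f_t)$ is constant.
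\end{proof}

\subsection{Examples and Counterexamples}

We can now answer Question 1.

\begin{theorem}\label{thm:nogo}
Let $t_0\neq0,1$, and let $F$ be the germ at $t_0$ of the family
\[
f_t(x,y)=\bigl(x,\ y^2,\ y(y^4-x^3)(y^4-tx^3)\bigr).
\]

(a) $F$ is Whitney equisingular. Its four families of double point curves are bi-Lipschitz equisingular, and its family of images is trivialized by an ambient bi-Lipschitz homeomorphism.

(b) $F$ is not bi-Lipschitz equisingular. The $f_t$ with $t$ near $t_0$ lie in uncountably many bi-Lipschitz classes.
\end{theorem}

\begin{proof}
Part (b) follows from Example \ref{ex:main2}. For (a), put $h=(u^2-x^3)(u^2-tx^3)$. The families $D(F)$ and $D^2(F)$ are isomorphic to $\{h(x,y^2,t)=0\}$. The other two are isomorphic to $\{h(x,u,t)=0\}$. These are families of plane curves with constant Milnor number, so they are Whitney and bi-Lipschitz equisingular.

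The family $F$ is quasihomogeneous and satisfies (H). Its special values are $0,\pm1,\pm\sqrt t$, so $\nu(f_t)=5$. Proposition \ref{prop:fields} and Lemma \ref{lem:flow} give the trivialization of the images. The field $w$ is Lipschitz, tangent to the strata of the image, and equal to $\partial_t$ on $T$. So Verdier's condition holds along $T$, and it implies Whitney's conditions \cite{Ve}.
\end{proof}

Call an invariant of finitely determined germs \emph{constructible} if, in every family depending algebraically on a point of an irreducible curve, it is constant outside a finite set. Milnor numbers and polar multiplicities are constructible. By Mostowski's theorem \cite{Mos}, so are the bi-Lipschitz types of the image and of the double point curves.

\begin{corollary}\label{cor:nogo}
There is no finite or countable collection of constructible invariants whose constancy implies bi-Lipschitz equisingularity, even for unfoldings of corank one and multiplicity two.
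\end{corollary}

\begin{proof}
In Theorem \ref{thm:nogo}, choose $t_0$ outside the countable union of the exceptional sets. Each invariant is then constant near $t_0$.
\end{proof}

\begin{example}\label{ex:three}
\textit{Theorem \ref{thm:two} does not extend to multiplicity three, even if the four families of double point curves are bi-Lipschitz equisingular.}

Consider the homogeneous family
\[
f_t(x,y)=\bigl(x,\ y^3+tx^2y,\ (x+y)^4\bigr),
\]
and let $\epsilon$ be a primitive cube root of unity. For $t=0$, the points $(1,y)$ and $(1,\epsilon y)$ have the same image when $1+y=\zeta(1+\epsilon y)$ with $\zeta\in\{-1,i,-i\}$. The three solutions $y_1,y_2,y_3$ have absolute values $2$ and $\sqrt3\pm1$. So $D(f_0)$ contains the six distinct lines $y=y_jx$ and $y=\epsilon y_jx$. Since $\lambda_0$ has degree six, it is reduced. Hence $f_0$ is finitely determined and has no skew branch.

For all small $t$, the curves $D(f_t)$ and $D^2(f_t)$ consist of six distinct lines. The curve $f_t(D(f_t))$ has three smooth branches with pairwise contact $3$, because the $y_j^3$ are distinct. The curve $D^2(f_t)/S_2$ has three smooth branches with distinct tangents, because the $(1+\epsilon)y_j$ are distinct. The generic plane projections of these curves thus have constant topological type. By \cite[Cor.~3.6]{GSS}, the four families are bi-Lipschitz equisingular.

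On the other hand, the critical value $0$ of $y^3$ splits into two values for $t\neq0$. So $\nu(f_0)=4$ and $\nu(f_t)=5$ for small $t\neq0$. By Theorem \ref{thm:qh}(c), $F$ is not bi-Lipschitz equisingular.
\end{example}

\end{document}
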